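\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,euscript}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{sublemma}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{nothing*}[subsection]{}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\EuScript{G}}
\newcommand{\HH}{\EuScript{H}}
\newcommand{\TT}{\EuScript{T}}
\newcommand{\detone}{\operatorname{det}_1}
\newcommand{\PSL}{\mathrm{PSL}_2(\Z)}

\begin{document}

\title[The distance between weighted graphs]
{The distance between weighted graphs\\ under blowing-up and blowing-down}
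\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the least number of blowings-up and blowings-down that lead from one weighted graph to another, and we bound it in terms of the weights with the best possible constants. Equivalence of weighted forests is decided in almost linear time.
\end{abstract}

\maketitle

Our graphs are finite and undirected. Loops and multiple edges are permitted, and a graph that has neither is called \emph{simple}. In a \emph{weighted graph}, each vertex $v$ carries an integer $w(v)$. Blowing-up and blowing-down (\ref{Moves}) generate an equivalence relation $\sim$ on weighted graphs. They also define a distance: $d(\GG,\GG')$ is the least number of these operations that turns $\GG$ into a copy of $\GG'$.

For boundary divisors of open surfaces, the operations record the passage from one completion to another. Daigle \cite[Theorem~8.34]{Dai} found a complete invariant of pseudo-minimal forests, and Flenner, Kaliman and Zaidenberg \cite{FKZ,FKZc} went on to classify all weighted graphs. These theorems say when $d(\GG,\GG')$ is finite. Theorem~\ref{Main} below gives its value, with no hypothesis on the two graphs.

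From this we deduce the optimal quantitative form of the classification (Theorem~\ref{Bound}). Put $|\GG|=\sum_v|w(v)|$, and let $p$ be the number of positive eigenvalues of the intersection form.
\begin{quote}\it
If $\GG\sim\GG'$ and $p\ge1$, then $d(\GG,\GG')\le c\,(|\GG|+|\GG'|)$, where
$$
c=\begin{cases}
4p+1&\text{for arbitrary graphs,}\\
4p-1&\text{for simple graphs,}\\
2p+2&\text{for forests with $p\ge3$,}\\
2p+1&\text{for forests with $p\le2$,}\\
2p+1&\text{for pseudo-minimal forests.}
\end{cases}
$$
On each line, and for each $p$, equality occurs with $\GG\not\cong\GG'$.
\end{quote}
By the Hodge index theorem, the constant $3$ therefore works for all simple dual graphs of divisors on smooth projective surfaces. It is attained by the boundaries of the affine plane in $\mathbb P^2$ and in $\mathbb P^1\times\mathbb P^1$.

We also determine the cost of the decision problem (Theorem~\ref{Complexity}). The algorithm of \cite{Dai} takes exponential time, since it runs through the automorphisms of a tree and since the canonical form of a single vertex of weight $n>0$ has $n+1$ vertices. We show that equivalence of forests can be decided in almost linear time, and that for general graphs the problem is equivalent to graph isomorphism. By contrast, computing $d$ is NP-hard already for trees.

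Sections \ref{SecBasic}--\ref{SecMain} prove the formula for $d$. Section~\ref{SecEst} contains the estimates on which the last two sections rest. Those two can be read in either order.

\medskip
\noindent\textbf{Acknowledgements.}
The qualitative classification is due to Daigle \cite{Dai,DaiLin} for forests and to \cite{FKZ,FKZc} in general. Our \ref{Classif} restates it in a form that avoids canonical models. Neumann's calculus \cite{Neu} concerns a coarser relation. The exchange argument in \ref{Strict} adapts \cite[3.2.1]{Dai} and \cite[2.9]{FKZ}. Our offsets and charges correspond to the quantities $\delta$ and $\eta$ of \cite[\S\S6, 8]{Dai}; see also \cite[Corollary~3.33$'$]{FKZc}.

Fans that wind several times around the origin appear in \cite{KPP} and, for linear plumbings, in \cite{MNR}. Lemma~\ref{Delta} is an analogue of the count of hyperplanes in the blow-up complex of Lonjou and Urech \cite{LU}. Putrov and Ri \cite{PR} search for sequences of Neumann moves by machine learning, without a guarantee of optimality. We know of no earlier formula or sharp bound for $d$.

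\section{Basic definitions and facts}\label{SecBasic}

\begin{nothing*}\label{Moves}
A \emph{blowing-up} creates a vertex $e$ of weight $-1$ in one of three ways. The vertex $e$ may be isolated. It may be a leaf attached to a vertex $v$, whose weight then drops by $1$. Or it may subdivide an edge, and then each end of that edge loses $1$ (so the vertex of a loop loses $2$). The inverse operation is a \emph{blowing-down}. It is possible exactly when $e$ is \emph{contractible}, that is, when $e$ has weight $-1$, degree at most $2$ and no loop. A graph without contractible vertices is \emph{minimal}.
\end{nothing*}

\begin{nothing*}
The \emph{intersection form} of $\GG$ is defined on the real vector space spanned by the vertices. For $u\ne v$, the product $u\cdot v$ is the number of edges joining $u$ and $v$, while $v\cdot v$ is $w(v)$ plus twice the number of loops at $v$. Let $p(\GG)$ be the positive index of this form. A blowing-up adds an orthogonal summand $\langle-1\rangle$, so equivalent graphs have the same $p$.

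For a finite sequence $X$ of integers, $[X]$ is the linear chain with these weights. We write $p(X)$ and $|X|$ for $p([X])$ and $|[X]|$, and $\det X$ for the determinant of the negative of its intersection matrix. By $\detone X$ we mean the determinant of $X$ with its first term deleted. The empty sequence has $\det=1$ and $\detone=0$. Exponents in sequences denote repetition.
\end{nothing*}

\begin{lemma}\label{Roof}
If $\GG\sim\GG'$, there are a graph $\HH$ and sequences of blowings-down $\HH\to\GG$ and $\HH\to\GG'$ of total length $d(\GG,\GG')$.
\end{lemma}

\begin{proof}
Suppose that in a shortest sequence a blowing-down is followed by a blowing-up. The latter does not subdivide an edge created by the former, for then the two would cancel. Hence they can be performed in the opposite order. Repeat this.
\end{proof}

We call such a pair of sequences a \emph{shortest roof}.

\begin{remark}
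Blowing-up preserves simplicity. So for simple graphs neither $\sim$ nor $d$ changes if, as in \cite{Dai}, all intermediate graphs are required to be simple.
\end{remark}

\begin{nothing*}
A \emph{branch vertex} is a vertex of degree at least $3$. Cutting $\GG$ open at its branch vertices divides it into \emph{segments}. A segment is \emph{circular} if it is a component of $\GG$ whose vertices all have degree $2$, and \emph{linear} otherwise. A linear segment has two ends, each of which is either \emph{free} or attached to a branch vertex. An isolated vertex is a segment with two free ends.

The \emph{sequence} $X_\gamma$ of an oriented segment $\gamma$ lists the weights of its non-branch vertices. It may be empty, and it is read cyclically if $\gamma$ is circular. We call $\gamma$ \emph{degenerate} if it is linear and $\det X_\gamma=0$.
\end{nothing*}

\section{Reduction to strict equivalence}

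\begin{definition}
A blowing-down is \emph{strict} unless it deletes an isolated vertex or a leaf attached to a branch vertex.

Let $C$ be either a component of $\GG$, or a component of $\GG-v$ joined to a branch vertex $v$ by exactly one edge. We call $C$ \emph{removable} if its vertices can be blown down one after the other, and we write $\GG/C$ for the result. A \emph{pruning} of $\GG$ is a graph obtained by zero or more such removals. If nothing is removable, $\GG$ is \emph{pseudo-minimal}. This means that every sequence of blowings-down starting from $\GG$ is strict, and for forests it is the notion of \cite[3.8]{Dai}.
\end{definition}

\begin{proposition}\label{Strict}
Let $\GG\sim\GG'$. There are prunings $\GG_0$ of $\GG$ and $\GG_0'$ of $\GG'$ that have a shortest roof made of strict blowings-down and satisfy
$$d(\GG,\GG')=N+d(\GG_0,\GG_0'),$$
where $N$ is the total number of vertices removed.
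\end{proposition}

\begin{proof}
Take a shortest roof $f:\HH\to\GG$, $f':\HH\to\GG'$. We make two observations.

(i) \emph{No contractible vertex $e$ of $\HH$ is blown down by both $f$ and $f'$.} Indeed, $e$ still has weight $-1$ when it is blown down, so none of its neighbors disappears before it. We could then begin both $f$ and $f'$ with $e$, and shorten the roof.

(ii) \emph{The degree of a branch vertex $v$ of $\HH$ cannot drop during both $f$ and $f'$.} The degree drops during $f$ only when a leaf attached to $v$ is blown down. That leaf is what remains of a component $C$ of $\HH-v$, joined to $v$ by one edge. While $v$ is present, blowings-down inside $C$ commute with those outside $C$. So $C$ is removable, and $f$ may be assumed to start with its removal. Suppose that $f'$ gives $C'$ in the same way. Then $C\ne C'$ by (i), and the sequence
$$\GG\leftarrow\HH/C\to\HH/(C\cup C')\leftarrow\HH/C'\to\GG'$$
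has length $d(\GG,\GG')$. In it, the graphs immediately before and after $\HH/(C\cup C')$ are both the blowing-up of that graph at $v$. So the sequence can be shortened, which is absurd.

Now suppose that $f$, say, has a step that is not strict. Then $f$ may be assumed to start with the removal of some $C$, which is either a component of $\HH$ or attached to a branch vertex $v$. In the second case $v$ remains a branch vertex throughout $f'$, by (ii). In both cases $f'$ blows down no vertex of $C$, because the first such vertex would contradict (i). Hence $C$ is removable in $\GG'$, and $\HH/C$ blows down to both $\GG$ and $\GG'/C$. This gives $d(\GG,\GG')=\#C+d(\GG,\GG'/C)$, and we conclude by induction on the distance.
\end{proof}

\section{Sequences of integers and paths}

\begin{nothing*}\label{Arcs}
Let $V$ be the set of $x\in\R$ such that the ray of angle $\pi x$ in $\R^2$ contains a primitive integer vector, which we denote by $\vec x$. An \emph{arc} is an interval $[x,y]$ with $x,y\in V$, $0<y-x<1$ and $\det(\vec x,\vec y)=1$. The point of $(x,y)$ with vector $\vec x+\vec y$ divides the arc into two arcs, its \emph{halves}. The Stern--Brocot construction shows that the arcs contained in an arc $I$ are those obtained from $I$ by repeated halving, and that their endpoints exhaust $V\cap I$. See \cite{Hat} for this and for the facts on the Farey tessellation used later.

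Let $B$ be the group of homeomorphisms of $\R$ that lift the action of $\mathrm{SL}_2(\Z)$ on rays. It acts simply transitively on arcs. The integer translations are central in $B$, and the quotient by them is $\PSL$. The image of $g\in B$ in $\PSL$ is written $\bar g$.
\end{nothing*}

\begin{nothing*}
A \emph{path from $a$ to $b$} is a list $a=x_0<x_1<\dots<x_{n+1}=b$ in which every $[x_i,x_{i+1}]$ is an arc. Its \emph{sequence} $(w_1,\dots,w_n)$ is defined by
\begin{equation}\label{Rec}
\vec x_{i-1}+w_i\vec x_i+\vec x_{i+1}=0 .
\end{equation}
Each finite sequence of integers comes from exactly one path with a given first arc. The reflection $x\mapsto-x$ reverses sequences, so statements about the two ends of a path are symmetric.

In the same way, a cyclic sequence $(w_1,\dots,w_n)$ with $n\ge1$ gives a \emph{periodic path} $(x_i)_{i\in\Z}$. Its \emph{monodromy} is the element $g\in B$ with $gx_i=x_{i+n}$ for all $i$. In a periodic path we always halve a whole $g$-orbit of arcs at once.

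With these conventions, \emph{the strict blowings-up within a segment are the halvings of its path}. Halving the first arc adds $\vec a$ to $\vec x_1$. If that end of the segment is attached to a branch vertex, it also lowers the weight of that vertex by $1$.
\end{nothing*}

\begin{lemma}\label{Ends}
A path from $a$ to $b$ with sequence $X$ satisfies
$$\vec b=-(\detone X)\,\vec a+(\det X)\,\vec x_1,\qquad p(X)<b-a\le p(X)+1 .$$
In particular, $b-a=p(X)+1$ if and only if $\det X=0$.
\end{lemma}

\begin{proof}
The first formula follows from \eqref{Rec} by induction. It shows that the numbers $\det(\vec a,\vec x_{i+1})$, $0\le i\le n$, are the leading principal minors of the negative of the intersection matrix. By Sturm's rule for tridiagonal matrices, $p(X)$ is the number of sign changes in this list, zeros being omitted. That is the number of points of $a+\Z$ in $(a,b)$.
\end{proof}

\begin{definition}
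An \emph{alignment} of finite sequences $X,X'$ is a pair of paths $P,P'$ with these sequences and with the same endpoints $a,b$. Its \emph{offsets} $\alpha$ at $a$ and $\beta$ at $b$ are the integers defined by
$$\vec x_1{}'=\vec x_1+\alpha\vec a,\qquad \vec x_{n'}{}'=\vec x_n+\beta\vec b .$$
An alignment of cyclic sequences is a pair of periodic paths with these sequences that have the same monodromy $g$ and cover the same interval of $\R$. Alignments are considered up to the action of $B$.

Let $\Lambda(P)$ be the set of arcs contained in some arc of $P$. The \emph{cost} $\Delta(P,P')$ of an alignment is the number of arcs that belong to exactly one of $\Lambda(P)$, $\Lambda(P')$. In the cyclic case we count $g$-orbits of arcs.
\end{definition}

\begin{lemma}\label{Delta}
The cost of an alignment is finite. It is the least total number of halvings that turn $P$ and $P'$ into the same path.
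\end{lemma}

\begin{proof}
Halving an arc $I$ of $P$ deletes $I$, and nothing else, from $\Lambda(P)$. So at least $\Delta(P,P')$ halvings are needed. By \ref{Arcs}, finitely many halvings turn $P$ into a path that contains all points of $P'$, and this path is also obtained from $P'$ by finitely many halvings. So the cost is finite. If $\Lambda(P)\not\subseteq\Lambda(P')$, then some arc of $P$ is not in $\Lambda(P')$, and halving it lowers the cost by $1$. The same holds with $P,P'$ exchanged, and the cost is $0$ only when $P=P'$.
\end{proof}

For a sequence $X=(w_1,\dots,w_n)$, put $\sigma(X)=\sum(w_i+3)$. If $\det X\neq0$, put $q(X)=\lfloor\detone X/\det X\rfloor$. The \emph{color} of a finite sequence $X$ is the triple
$$(p(X),\ \det X,\ \detone X\bmod\det X).$$

\begin{lemma}\label{Align}
Finite sequences $X,X'$ have an alignment if and only if they have the same color. Suppose that they do.
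\begin{enumerate}
\item If $\det X\ne0$, the alignment is unique and $\alpha=q(X')-q(X)$.
\item If $\det X=0$, there is exactly one alignment for each $\alpha\in\Z$, and $\alpha+\beta=\sigma(X')-\sigma(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $P$. The paths $P'$ with sequence $X'$ that start at $a$ are indexed by $\alpha\in\Z$. By \ref{Ends}, $P'$ ends at $b$ if and only if $p(X')=p(X)$, $\det X'=\det X$ and $\detone X'=\detone X+\alpha\det X$. This proves everything but the last formula. That formula is clear when $P'$ is a halving of $P$, and follows in general from \ref{Delta}.
\end{proof}

\section{Distance and classification}\label{SecMain}

\begin{problem}\label{ProbD}
Compute $d(\GG,\GG')$ for arbitrary weighted graphs $\GG,\GG'$.
\end{problem}

\begin{definition}
A \emph{skeletal isomorphism} $\varphi$ from $\GG$ to $\GG'$ consists of bijections between their branch vertices and between their oriented segments, which respect reversal, circularity and the attachment of ends. A \emph{matching} is a skeletal isomorphism $\varphi$ together with an alignment $(P_\gamma,P_\gamma')$ of $X_\gamma$ and $X_{\varphi\gamma}$ for each segment $\gamma$, taken with one orientation. At every branch vertex $v$ we require the \emph{balance equation}
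\begin{equation}\label{Balance}
w(v)-w(\varphi v)=\text{the sum of the offsets at all ends attached to $v$.}
\end{equation}
\end{definition}

\begin{theorem}\label{Main}
For all weighted graphs $\GG$ and $\GG'$,
$$d(\GG,\GG')=\min\Big(N+\sum_\gamma\Delta(P_\gamma,P'_\gamma)\Big).$$
The minimum is taken over all prunings $\GG_0$ of $\GG$ and $\GG'_0$ of $\GG'$ and over all matchings from $\GG_0$ to $\GG_0'$. Here $N$ is the total number of vertices removed, and an empty minimum is $\infty$.
\end{theorem}

\begin{proof}
Given a matching, perform in each segment of $\GG_0$ and of $\GG'_0$ the halvings provided by \ref{Delta}. Corresponding segments then have the same sequence. By \eqref{Balance}, corresponding branch vertices have the same weight. So the resulting graphs are isomorphic, which proves ``$\le$''.

Conversely, let $\GG\sim\GG'$, and take the prunings and the roof $\GG_0\leftarrow\HH\to\GG_0'$ of \ref{Strict}. Strict blowings-down preserve branch vertices and segments, so the roof defines a skeletal isomorphism. Choose a path for each segment of $\HH$. The two sequences of blowings-down delete points from this path and leave an alignment $(P_\gamma,P'_\gamma)$. Computing the weight of $v$ in $\HH$ from both sides gives \eqref{Balance}. By \ref{Delta}, the length of the roof is at least $\sum\Delta(P_\gamma,P_\gamma')$.
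\end{proof}

This solves Problem~\ref{ProbD}. We next describe the solutions of \eqref{Balance}.

\begin{nothing*}\label{Flow}
Let $\Gamma$ be the graph whose vertices are the branch vertices of $\GG$ and a symbol $\infty$, and whose edges are the degenerate segments, all free ends being attached to $\infty$. The \emph{charge} of a component $K$ of $\Gamma$ that does not contain $\infty$ is
$$\eta(K)=\sum_{v\in K}w(v)+\sum_\gamma q(X_\gamma)+\sum_\delta\sigma(X_\delta).$$
Here $\gamma$ runs over the oriented nondegenerate segments that start in $K$, and $\delta$ runs over the edges of $K$.

Let $\varphi$ be a skeletal isomorphism under which corresponding segments have alignments. By \ref{Align}, the sum of the equations \eqref{Balance} over $v\in K$ reads $\eta(K)=\eta(\varphi K)$, whichever alignments are used. So a matching preserves charges.

Conversely, if $\varphi$ preserves charges, we extend it to a matching as follows. Choose a spanning tree in each component of $\Gamma$, and root it, at $\infty$ when it contains $\infty$. Let $F$ be the set of edges of these trees. Call one end of each degenerate segment \emph{near} and the other \emph{far}, the near end being the one closer to the root if the segment is in $F$. Give each degenerate segment outside $F$ the offset $0$ at its far end. Then work from the leaves towards the roots, choosing the far offset of each segment of $F$ so that \eqref{Balance} holds at its far end. At a root other than $\infty$, equation \eqref{Balance} follows from the equality of charges.
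\end{nothing*}

\section{Estimates for the cost}\label{SecEst}

\begin{nothing*}
Write $\bar x$ for the class of $x$ in $V/\Z=\mathbb P^1(\mathbb Q)$. An arc $[x,y]$ gives an edge $\{\bar x,\bar y\}$ of the Farey tessellation. Let $\TT$ be the dual tree. Its vertices are the Farey triangles, and we identify each Farey edge with the midpoint of the dual edge of $\TT$.

The Farey edges with a given end $\bar x$ lie on a line of $\TT$, the \emph{line of $\bar x$}. They correspond to the integer vectors $\vec u$ with $\det(\vec u,\vec x)=1$, and adding $\vec x$ to $\vec u$ moves the edge across one triangle.

A path $P$ defines a \emph{walk} in $\TT$. For each interior point $x_i$, the walk makes a \emph{run} along the line of $\bar x_i$, from $\{\bar x_{i-1},\bar x_i\}$ to $\{\bar x_i,\bar x_{i+1}\}$. By \eqref{Rec}, this run crosses $|w_i|$ triangles. We give these crossings the sign of $w_i$. In an alignment, the starting points of the two walks are separated by $|\alpha|$ triangles, and their final points by $|\beta|$ triangles.
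\end{nothing*}

\begin{nothing*}\label{Sectors}
Fix a triangle $\tau$, and let $(t_i)_{i\in\Z}$ be the points of $V$ above its vertices, in increasing order. Then $t_{i+3}=t_i+1$, and $I_i=[t_{i-1},t_{i+1}]$ is an arc that is halved at $t_i$. Every arc arises in this way from exactly one triangle.

The three components of $\TT-\tau$ are the \emph{sectors} of $\tau$. We number them modulo $3$, so that sector $r$ contains the Farey edges with both ends in the image of $[t_{r+1},t_{r+2}]$. A crossing of $\tau$ belongs to the run at some point $t_j$. It leads from sector $j-1$ to sector $j+1$ if it is positive, and the other way if it is negative. We shall use the following fact repeatedly:
\begin{equation}\label{Key}
\begin{minipage}{.85\linewidth}\it
If the walk of $P$ stays in sector $r$, and $t_i$ lies strictly between the endpoints of $P$, then $I_i\in\Lambda(P)$ if and only if $i\equiv r\pmod 3$.
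\end{minipage}
\end{equation}
Indeed, an arc that contains $I_i$ has length less than $1$, so its Farey edge is in sector $i$. Conversely, if $i\equiv r$, then $P$ has no point in the interior of $I_i$, so one of its arcs contains $I_i$.
\end{nothing*}

\begin{nothing*}
Consider an alignment $(P,P')$ of finite sequences $X,X'$, from $a$ to $b$. Put $k=p(X)$ and $s=|X|+|X'|$, and let $s^-$ be the part of $s$ that comes from negative terms. Let $\mu_\tau$ be the number of crossings of $\tau$ by the two walks together, so that $\sum\mu_\tau=s$. Let $\Delta_\tau$ be the contribution of the arcs $I_i$ of $\tau$ to $\Delta(P,P')$.

We call $\tau$ \emph{special} if $\mu_\tau=1$ and the two walks together meet all three sectors. Let $\theta$ be the number of special triangles whose crossing is positive.
\end{nothing*}

\begin{proposition}\label{Linear}
Assume that $\det X\ne0$ or $\alpha=0$.
\begin{enumerate}
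\item $\Delta(P,P')\le 2ks+s^-+\theta$. Moreover, $\Delta_\tau=0$ if $\mu_\tau=0$, and $\Delta_\tau=2k+1$ if $\tau$ is special.
\item $|\alpha|,|\beta|\le s$. If no triangle is special, then $|\alpha|+|\beta|\le s$.
\item If some triangle is special, then $\alpha$ and $\beta$ are nonzero. If in addition $k=0$, then $X$ or $X'$ is empty.
\item $\theta\le\min(1,k)$. If $\theta=1$, the term that produces the positive special crossing is the only term of its sequence when $k=1$, and is the first or last term when $k=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\mu_\tau=0$. Then the two walks lie in the same sector. This is clear if $\alpha=0$. If $\det X\ne0$, it holds because $\bar a\ne\bar b$, while the intervals that define two different sectors have only one point in common. So $\Delta_\tau=0$ by \eqref{Key}.

It follows that every triangle that separates the two starting points, or the two final points, is crossed. A triangle that separates both pairs is either special or crossed at least twice. This proves (2). A special triangle does separate both pairs, which gives the first claim of (3).

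All arcs counted by $\Delta$ lie in an interval of length less than $k+1$, namely $[a,b]$ if $\det X\ne0$ and $[x_1,b]$ if $\alpha=0$. This interval contains at most $3k+3$ of the points $t_i$. Hence
\begin{equation}\label{Crude}
\Delta_\tau\le3k+1\quad\text{for every $\tau$.}
\end{equation}

Now let $\mu_\tau=1$, and say that $P$ crosses $\tau$ at $t_j$. Suppose first that $\tau$ is not special. After a reflection, we may assume that the walk of $P'$ stays in the sector in which that of $P$ starts. By \eqref{Key}, the arcs $I_i$ with $i\le j$ contribute nothing. The walks end in the two sectors $j\pm1$, so $\bar b=\bar t_j$, and $b-t_j$ is an integer that is at most $k$. By \eqref{Key} again, $\Delta_\tau\le2k$.

Suppose next that $\tau$ is special, so that the walk of $P'$ stays in sector $j$. Comparing the sectors in which the walks start and end, we find integers $m,n\ge0$ for which one of the following holds.
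\begin{itemize}
\item The crossing is positive, $a=t_{j-2-3m}$, $b=t_{j+2+3n}$ and $k=m+n+1$. By \eqref{Key}, $\Lambda(P)$ contains $k+1$ of the arcs $I_i$, among them $I_{j-1}$ and $I_{j+1}$, and $\Lambda(P')$ contains $k$ others.
\item The crossing is negative, $a=t_{j-1-3m}$, $b=t_{j+1+3n}$ and $k=m+n$. Here $\Lambda(P)$ contains $k$ of the arcs $I_i$, and $\Lambda(P')$ contains $k+1$ others, among them $I_j$.
\end{itemize}
In both cases $\Delta_\tau=2k+1$. If $k=0$, we are in the second case and $[a,b]=I_j$ is the only arc of $P'$. This completes (3).

In the first case, $a$ and $b-k$ are consecutive terms of $(t_i)$. They determine $\tau$, so $\theta\le1$. Also, $[a,t_j]$ is an arc of $P$ if $m=0$, and $[t_j,b]$ is an arc of $P$ if $n=0$. This gives (4).

It remains to add up. If $k=0$, no term is positive, and \eqref{Crude} gives $\Delta\le s=s^-$. If $k\ge1$, then $3k+1\le4k$, so $\Delta_\tau\le2k\mu_\tau$ for every triangle that is not special. There are at most $s^-+\theta$ special triangles, and (1) follows.
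\end{proof}

\begin{corollary}\label{Degenerate}
If $\det X=0$, every alignment satisfies $|\alpha+\beta|\le s$ and
$$\Delta(P,P')\le 2ks+s^-+2(k+1)|\alpha| .$$
The last inequality is an equality if $X=X'=(0^{2k+1})$.
\end{corollary}

\begin{proof}
Since $\alpha+\beta$ does not depend on the alignment, the first claim is \ref{Linear}(2) with $\alpha=0$.

Let $Z$ and $Z'$ be the paths with sequence $(0^{2k+1})$ that have the same first arcs as $P$ and $P'$, respectively. Both end at $b=a+k+1$, and their walks are constant. By \eqref{Key}, only the $|\alpha|$ triangles between these two walks contribute to $\Delta(Z,Z')$. For each of them we may write $a=t_0$ and $b=t_{3k+3}$, and the walks then lie in the sectors $1$ and $2$. Hence $\Delta(Z,Z')=2(k+1)|\alpha|$. Now apply \ref{Linear} to $(P,Z)$ and to $(Z',P')$, which have no special triangle, and use the triangle inequality.
\end{proof}

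\section*{Cyclic sequences}

\begin{proposition}\label{Cyclic}
Let $X,X'$ be cyclic sequences whose monodromies are conjugate in $B$. Then they have an alignment $(P,P')$ such that $\Delta(P,P')\le\Delta(R,R')$ for some alignment $(R,R')$ of finite sequences $Y,Y'$ with the following properties.
\begin{enumerate}
\item $(R,R')$ satisfies the hypothesis of \ref{Linear}.
\item $p(Y)$ is at most the positive index of the circular graph with sequence $X$.
\item $Y$ is obtained from a rotation of $X$ by deleting one term, or by replacing one term $w$ by an integer between $0$ and $w$. The same holds for $Y'$ and $X'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose periodic paths $P,P'$ with the same monodromy $g$. We may move $P'$ by any element that commutes with $g$, and in particular by an integer translation.

Suppose first that the images $\Pi,\Pi'$ of the two paths in $V/\Z$ meet. We may then assume that $P$ and $P'$ share a point $x$, so that they cover the same interval. If $gx-x\in\Z$, then $g$ commutes with the stabilizer of $x$, and we can also make the arcs that start at $x$ coincide. Let $R,R'$ be the parts of $P,P'$ from $x$ to $gx$. Then $\Delta(P,P')=\Delta(R,R')$. The chain $[Y]$ is the circular graph with one vertex deleted, so (1)--(3) hold.

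Both walks are connected and $\bar g$-invariant. So they contain the fixed point of $\bar g$ in $\TT$ if $\bar g$ has order $2$ or $3$, and the axis of $\bar g$ in $\TT$ if $\bar g$ has infinite order. This reduces three cases to the preceding paragraph.
\begin{itemize}
\item If $\bar g=1$, we may move $P'$ by any element of $B$.
\item If $\bar g$ has order $2$ or $3$, it permutes the vertices of its fixed Farey edge or triangle transitively. So both $\Pi$ and $\Pi'$ contain all these vertices.
\item If $\bar g$ is parabolic with fixed point $\bar c$, its axis is the line of $\bar c$. Each of $\Pi,\Pi'$ contains an end of an edge on this line, and hence contains a Farey neighbor of $\bar c$. The stabilizer of $c$ commutes with $g$ and is transitive on these neighbors.
\end{itemize}

Finally let $\bar g$ be hyperbolic, and let $\epsilon$ be a Farey edge on its axis. The two ends of $\epsilon$ separate the two fixed points of $\bar g$ on $\R/\Z$. The edge $\epsilon$ lies on the run of $P$ at some point $x$, and on the run of $P'$ at some point $x'$. We may assume that $\bar x\ne\bar x'$, and then that $[x,x']$ is an arc above $\epsilon$.

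Write $g=g_0+j$, where $j\in\Z$ and $g_0\in B$ has fixed points. Each of $(x,x')$ and $(x',x+1)$ contains exactly one fixed point of $g_0$. So $g_0$ moves $x$ and $x'$ in opposite directions, and $x<g_0x'<x+1$. As $g$ moves both $x$ and $x'$ to the right, we have $j\ge1$. Thus $g$ has no fixed point, and both paths cover $\R$.

Let $R$ be the part of $P$ from $x$ to $gx$, followed by the arc $[gx,gx']$. Let $R'$ be the arc $[x,x']$, followed by the part of $P'$ from $x'$ to $gx'$. The choice of $\epsilon$ gives (3). Since $j<gx'-x<j+1$, we have $\det Y\neq0$ and $p(Y)=j$. To prove (2), pick $y\in V$ with $g_0y>y$, and halve $P$ until it contains $y$. The part from $y$ to $gy$ then gives a chain of positive index at least $j$. This chain is an induced subgraph of a graph equivalent to the circular one.

To compare costs, let $M$ be the infinite path that follows $P$ up to $x$, then the arc $[x,x']$, and then $P'$. Near any given arc, $g^nM$ agrees with $P$ for $n\gg0$ and with $P'$ for $n\ll0$. Hence every orbit counted by $\Delta(P,P')$ has a member in exactly one of $\Lambda(M)$, $\Lambda(gM)$. But $gM$ is obtained from $M$ by substituting $R$ for $R'$. So $\Delta(P,P')\le\Delta(R,R')$.
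\end{proof}

\section{The optimal bound}

\begin{problem}\label{ProbB}
For each $p$, find the least $c$ such that $d(\GG,\GG')\le c\,(|\GG|+|\GG'|)$ for all equivalent graphs of positive index $p$.
\end{problem}

\begin{theorem}\label{Bound}
Let $\GG\sim\GG'$ and $p=p(\GG)$. Then $d(\GG,\GG')\le c\,(|\GG|+|\GG'|)$ with:
\begin{enumerate}
\item $c=4p+1$ in all cases;
\item $c=4p-1$ if both graphs are simple and $p\ge1$;
\item $c=2p+2$ if both are forests and $p\ge3$;
\item $c=2p+1$ if both are forests and $p\le2$;
\item $c=2p+1$ if both are pseudo-minimal forests and $p\ge1$.
\end{enumerate}
In each case, and for each $p$ in the stated range, equality holds for some pair with $|\GG|+|\GG'|=1$.
\end{theorem}

The proof uses the following lower bound for $p$. For a segment $\gamma$, let $p(\gamma)$ be the positive index of the span of its non-branch vertices.

\begin{sublemma}\label{Index}
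With $F$ as in \ref{Flow}, we have $p(\GG)\ge\sum_\gamma p(\gamma)+\#F$.
\end{sublemma}

\begin{proof}
The spans of the segments are mutually orthogonal. So their sum contains a positive definite subspace $W$ of dimension $\sum p(\gamma)$. For $\delta\in F$, let $z_\delta\ne0$ lie in the kernel of the form on the span of $\delta$. Its first and last coordinates are nonzero, because the matrix is tridiagonal with off-diagonal entries $1$. Thus $z_\delta$ pairs nontrivially with the branch vertex at the far end of $\delta$, and trivially with every other vertex except the one at the near end. Since $F$ is a rooted forest, the linear forms $z_\delta\cdot(-)$ are independent. So the $z_\delta$ span a totally isotropic subspace of $W^\perp$ that meets the radical trivially. Hence $W^\perp$ has positive index at least $\#F$.
\end{proof}

\begin{proof}[Proof of the inequalities in \ref{Bound}]
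Let $S=|\GG|+|\GG'|$, and let $S^-$ be the part of $S$ that comes from negative weights. Choose pseudo-minimal prunings $\GG_0,\GG_0'$, obtained by $N$ blowings-down in all, and define $S_0,S_0^-$ likewise. All weights in a removable subgraph are negative. So each of the $N$ steps deletes a weight $-1$ and raises at most one nonnegative weight, by $1$. Hence
\begin{equation}\label{Prune}
S_0\le S,\qquad N+S_0^-\le S^- .
\end{equation}

By \ref{Main}, there is a matching from $\GG_0$ to $\GG_0'$. Keep its skeletal isomorphism $\varphi$, and choose new alignments by \ref{Flow} and \ref{Cyclic}. For each segment $\gamma$, let $k_\gamma,s_\gamma,s^-_\gamma,\theta_\gamma$ be the numbers of Section~\ref{SecEst}. If $\gamma$ is circular, we use those of $(R,R')$. For a branch vertex $v$, put $s_v=|w(v)|+|w(\varphi v)|$, and let $s_v^-$ be the part that comes from negative weights. Then $\sum s\le S_0$ and $\sum s^-\le S_0^-$, the sums being over all segments and branch vertices.

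Give each $\delta\in F$ the length $k_\delta+1$. Let $\rho(v)$ be the length of the \emph{root path} of $v$, that is, of the path in $F$ from $v$ to its root. At a free end, $\rho=\rho(\infty)=0$. By \ref{Index},
\begin{equation}\label{Lengths}
k_\gamma+(\text{total length of }F')\le p\qquad\text{whenever }F'\subseteq F\setminus\{\gamma\}.
\end{equation}

Let $m(v)$ be the sum of $s_v$, of the absolute values of the offsets at $v$ of nondegenerate segments, and of $s_\delta$ over the degenerate segments $\delta$ with near end $v$. Use \eqref{Balance}, the first claim of \ref{Degenerate}, and induction from the leaves. They show that the far offset of $\delta\in F$ is at most $\sum m(v)$ in absolute value, the sum being over those $v$ whose root path contains $\delta$. Therefore the last terms in \ref{Degenerate}, applied at the far ends, add up to at most $\sum_v2\rho(v)m(v)$. Together with \ref{Linear}, this gives
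\begin{equation}\label{Total}
d(\GG_0,\GG_0')\le\sum_vC_v+\sum_\gamma C_\gamma ,
\end{equation}
where $C_v=2\rho(v)s_v$ and, omitting the subscript $\gamma$ on the right,
$$
C_\gamma=\begin{cases}
2ks+s^-+2\rho(u)s&\text{if $\gamma$ is degenerate, with near end $u$,}\\
2ks+s^-+\theta+2\rho(u)|\alpha|+2\rho(v)|\beta|&\text{otherwise, with ends $u,v$.}
\end{cases}
$$
For a circular segment we put $\rho(u)=\rho(v)=0$.

Call a term of \eqref{Total} \emph{good} if it is at most $(c-1)s+s^-$, with its own values of $s$ and $s^-$. If all terms are good, then by \eqref{Prune}
\begin{equation}\label{Final}
d(\GG,\GG')\le N+(c-1)S_0+S_0^-\le(c-1)S+S^-\le cS .
\end{equation}
Since $c-1\ge2p$, the terms of branch vertices and of degenerate segments are good by \eqref{Lengths}. Let $\gamma$ be any other segment. By \ref{Linear}, we have $\theta\le ks$ and
\begin{equation}\label{Cgamma}
C_\gamma\le2\big(k+\rho(u)+\rho(v)\big)s+s^-+\theta .
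\end{equation}

\smallskip
\emph{Arbitrary graphs.} We have $\rho(u),\rho(v)\le p-k$, and so
\begin{equation}\label{General}
C_\gamma\le(4p-2k)s+s^-+\theta\le4ps+s^- .
\end{equation}
This proves (1).

\smallskip
\emph{Forests.} The root paths of $u$ and $v$ lie on opposite sides of $\gamma$, so they share no segment. Thus $k+\rho(u)+\rho(v)\le p$, and
$$C_\gamma\le2ps+s^-+\theta\le(2p+1)s .$$
This proves (3). It also proves (5), where $N=0$.

\smallskip
\emph{Simple graphs.} Let $c=4p-1$. Suppose first that $u\ne v$ and $\rho(u)+\rho(v)>0$. The two root paths are different, so their union has length at least $(\rho(u)+\rho(v)+1)/2$. Hence $\rho(u)+\rho(v)\le2(p-k)-1$, and $C_\gamma$ is good by \eqref{Cgamma}.

Suppose next that $u=v$ is a branch vertex. By simplicity, both sequences have at least two terms. If $k=0$, then $|\alpha|+|\beta|\le s$ by \ref{Linear}(2),(3), so $C_\gamma\le2ps+s^-$. If $k=1$, then $\theta=0$ by \ref{Linear}(4). In that case, and also when $k\ge2$, the first inequality of \eqref{General} shows that $C_\gamma$ is good.

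In all other cases $\rho(u)=\rho(v)=0$ and $C_\gamma\le2ps+s^-+\theta$. This term is good unless $p=\theta=1$. So (2) holds for $p\ge2$.

\smallskip
\emph{Small values of $p$.} It remains to treat simple graphs with $p=1$ and forests with $p=2$. In both cases $c=2p+1$. Suppose that $C_\gamma$ is not good. By the above, $\theta=1$ and $k+\rho(u)+\rho(v)=p$, and $C_\gamma$ exceeds its allowance by exactly $1$. In particular $k\ge1$. By \ref{Index}, every other segment has $k=0$, so all other terms are good. Moreover, either $k=p$ and $F$ is empty, or $k=1$, $p=2$ and $F$ is a single segment, say the root path of $u$. In the second case the graph is a forest, so $v$ is not an end of that segment.

In place of \eqref{Final} we now have $d(\GG,\GG')\le(c-1)S+S^-+1$, which suffices if $S^-<S$. So assume that $\GG$ and $\GG'$ have no positive weight. The vertex that produces the positive special crossing then had its weight raised during the pruning. Hence it has degree $2$ in the pruned graph.

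If $k=1$, this vertex is the only term of its sequence, by \ref{Linear}(4). Simplicity and \ref{Cyclic}(3) then show that $\gamma$ is linear and joins two distinct branch vertices. If $k=2$, the vertex is the first or last term, so one end of $\gamma$ is attached to a branch vertex. In all cases we may take $v$ to be a branch vertex that meets no segment of $F$ and carries just one end of $\gamma$.

The offset of $\gamma$ at $v$ is nonzero, by \ref{Linear}(3). So \eqref{Balance} forces either $s_v\ge1$, or $s_\delta\ge1$ for some other segment $\delta$ attached to $v$. But $C_v=0$. Also $C_\delta=s_\delta^-$, because $k_\delta=0$ and $\rho$ vanishes at both ends of $\delta$. One of these terms thus falls short of its allowance by at least $2$. This absorbs the excess of $C_\gamma$, and \eqref{Final} holds.
\end{proof}

\section*{Cases of equality}

For $p=0$, take $[-1]$ and the empty graph. For $p\ge1$ we use paths that start at $t_0$ and have all their points among the $t_i$ of one triangle $\tau$. Such a path is described by its \emph{steps}, the successive differences of indices, each of which is $1$ or $2$. The term between two consecutive steps is their sum minus $3$. Its walk crosses no triangle other than $\tau$.

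\begin{example}
Let $p=m+n+1$ with $m,n\ge0$. The steps $(2,1)^m,2,2,(1,2)^n$ and $(1,2)^p,1$ give an alignment of $(0^{2m},1,0^{2n})$ and $(0^{2p})$. It has $k=p$ and nonzero determinant, and $\tau$ is special. So its cost is $2p+1$. Reversal only exchanges $m$ and $n$. By \ref{Main},
$$d\big([0^{2m},1,0^{2n}],[0^{2p}]\big)=2p+1 .$$
This settles (4), (5) and the case $p=1$ of (2).

If $p\ge3$, take $m,n\ge1$, and let $\GG$ be the blowing-up of the first chain at its vertex of weight $1$. Then $|\GG|=1$, and $\GG$ has a branch vertex. The only other pruning of $\GG$ is that chain. So $d(\GG,[0^{2p}])=2p+2$ by \ref{Main}, which settles (3).
\end{example}

\begin{example}
Let $r\ge1$ and $k\in\{0,1\}$. Let $\GG$ have a single branch vertex $u$, of weight $0$, and two segments. The first has a free end and sequence $(0^{2r-1})$. The second has both ends at $u$ and sequence $(0^{2k},-1)$. Define $\GG'$ in the same way, with $(0^{2k})$ as the second sequence.

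The graph $\GG'$ has $2(r+k)$ vertices, of which $r+k$ span a totally isotropic subspace. Together with \ref{Index}, this gives $p=r+k$.

The second segments are aligned by the steps $(1,2)^k,1,1$ and $(2,1)^k,2$. Here $\tau$ is special, the cost is $2k+1$, and $\alpha=\beta=-1$. By \eqref{Balance}, the first segments must have offset $2$ at $u$. By \ref{Degenerate}, this costs $4r$. Hence
$$d(\GG,\GG')=4r+2k+1 .$$
For $k=0$ this is $4p+1$. For $k=1$ both graphs are simple, and it is $4p-1$.
\end{example}

This completes the proof of \ref{Bound} and the solution of Problem~\ref{ProbB}.

\section{The decision problems}

The \emph{color} of a cyclic sequence $X$ with monodromy $g$ is the pair formed by $\sigma(X)$ and the conjugacy class of $\bar g$ in $\PSL$.

Two cyclic sequences have an alignment if and only if they have the same color. Indeed, halving preserves the color. Conversely, if the colors agree, we may assume that $g$ is conjugate to $g'+j$ for some integer $j\ge0$. Now $g'+j$ is the monodromy of $(X',0^{2j})$. By \ref{Cyclic}, this sequence has an alignment with $X$. So $\sigma(X)=\sigma(X')+6j$, and $j=0$.

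\begin{definition}
For a pseudo-minimal graph $\GG$, the \emph{colored skeleton} $Q(\GG)$ consists of the branch vertices and the oriented segments, with their incidences. Each oriented segment receives the color of its sequence. Each branch vertex receives the charge of its component in $\Gamma$, or the symbol $\infty$ if that component contains $\infty$.
\end{definition}

From \ref{Align}, \ref{Main}, \ref{Flow} and the preceding paragraph we obtain:

\begin{corollary}\label{Classif}
Pseudo-minimal graphs $\GG,\GG'$ are equivalent if and only if $Q(\GG)\cong Q(\GG')$.
\end{corollary}

\begin{theorem}\label{Complexity}
Let all integers be written in binary, and let $L$ be the length of the input.
\begin{enumerate}
\item Equivalence of weighted forests can be decided in time $L(\log L)^{O(1)}$ on a random access machine.
\item Equivalence of weighted graphs is polynomial-time equivalent to graph isomorphism.
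\item Given weighted forests $\GG,\GG'$ and an integer $D$, it is NP-complete to decide whether $d(\GG,\GG')\le D$. This remains true for minimal trees with one branch vertex.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) First blow the forests down to minimal ones. Each step takes a bounded number of operations on lists and small counters, if the increments are stored apart from the original weights.

Store an element $g\in B$ as its matrix together with $\lfloor g(0)\rfloor$. The number $\lfloor gh(0)\rfloor-\lfloor g(0)\rfloor-\lfloor h(0)\rfloor$ is $0$ or $1$, and the signs in the matrix of $gh$ tell which. Consider a path with first arc $[0,\frac12]$. The element of $B$ that carries its first arc to its last is a product of lifts of the matrices $\left(\begin{smallmatrix}0&-1\\1&-w_i\end{smallmatrix}\right)$. Evaluate these products, and the sums that define the charges, along balanced binary trees. With fast integer arithmetic, this yields all colors and charges in the stated time. Sort them and replace them by their ranks. What remains is an isomorphism test for labelled forests, which takes almost linear time \cite[\S3.2]{AHU}.

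(2) The same computation applies to the linear segments of any graph. For a circular segment, $\bar g$ is a product of the above matrices, so it is given by a straight-line program of polynomial size in fixed generators of $\PSL$. In a hyperbolic group, conjugacy of elements given by straight-line programs is decidable in polynomial time \cite{HLS}. So \ref{Classif} reduces equivalence to isomorphism of colored graphs, and hence to graph isomorphism.

Conversely, give every vertex of two graphs the weight $-2$, and suppose that they are equivalent. In a shortest roof, a vertex of weight $-1$ would have to be blown down on both sides. So $\HH$ has no contractible vertex, by (i) in the proof of \ref{Strict}. Hence the two graphs are isomorphic.

(3) A certificate consists of the prunings, the skeletal isomorphism and the offsets of a matching as in \ref{Main}. The offsets are at most $D$ in absolute value, since a halving changes an offset by at most $1$. Let $\ell$ denote the number of arcs of a path. By \ref{Delta},
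$$\Delta(P,P')=2\ell(R)-\ell(P)-\ell(P'),$$
where $R$ is the shortest path through all points of $P$ and $P'$. Two consecutive such points are less than $1$ apart. Between them, all terms of $R$ are therefore at most $-2$, and so form a Hirzebruch--Jung continued fraction. Its length is read off in polynomial time from the ordinary continued fraction \cite[\S2]{PP}. So the problem is in NP.

For hardness we reduce from Subset Sum, which is NP-complete \cite{GJ}. For $\alpha\in\Z$, let $P_\alpha$ be the path from $0$ to $2$ with vectors $(1,0)$, $(\alpha,1)$, $(-1-\alpha,-1)$, $(1,0)$. Its sequence is $(1,1)$. Put $h(\alpha)=\Delta(P_0,P_\alpha)$. We claim that
$$h(0)=0,\qquad h(\alpha)=4|\alpha|+2\quad(\alpha\ne0).$$
The walk of $P_\alpha$ crosses a single triangle $\tau_\alpha$, and the $\tau_\alpha$ are the consecutive triangles on the line of $\bar 0$. For each of them, number the points so that $t_0=0$ and $t_6=2$. The set of $i$ with $I_i\in\Lambda(P_\alpha)$ is $\{1,3,5\}$ for $\tau_\alpha$. By \eqref{Key}, it is $\{1,4\}$ for the triangles on one side of $\tau_\alpha$, and $\{2,5\}$ for those on the other side. So if $\alpha\ne0$, then $\tau_0$ and $\tau_\alpha$ contribute $3$ each, and the $|\alpha|-1$ triangles between them contribute $4$ each. For every other Farey triangle, the two walks lie in one sector. This proves the claim.

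Let positive integers $m_1,\dots,m_n$ and $M$ be given, with $n\ge3$. Let $\GG$ be the star with center of weight $0$ and $n$ arms with sequence $(1,1,0,1,1)$. Let $\GG'$ be the star with center of weight $-M$ and arms $(1,1,m_i,1,1)$. Both are minimal.

By \eqref{Rec}, a path with sequence $(1,1,m,1,1)$ that begins with $P_\alpha$ continues with $P_{\alpha+1-m}$, translated by $2$. So aligning an arm of $\GG$ with the $i$-th arm of $\GG'$, with offset $\alpha_i$ at the center, costs $h(\alpha_i)+h(\alpha_i-m_i)$. This equals $4m_i+2$ if $\alpha_i\in\{0,m_i\}$, and is at least $4m_i+4$ otherwise. The balance equation is $\sum\alpha_i=M$. By \ref{Main}, we have $d(\GG,\GG')\le\sum(4m_i+2)$ if and only if some subfamily of the $m_i$ has sum $M$.
\end{proof}

\end{document}
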